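# Exact realization of subpattern posets by countable subshifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct countable two-dimensional subshifts of finite type (SFTs) whose subpattern posets are prescribed up to isomorphism. There is a single finite poset $F$ with the following property. For every countable effectively closed subshift $Y$ of any dimension, the subpattern poset of $Y$, placed on top of $F$, is the subpattern poset of a deterministic countable two-dimensional SFT. The posets that can be placed on top of $F$ are exactly those presented by computable Bratteli diagrams with countably many infinite paths. They include all computable posets with the ascending chain condition. If an infinite antichain is added on the side, we obtain exactly the hyperarithmetical posets with the ascending chain condition.

## 1. Introduction

Two-dimensional SFTs can simulate arbitrary effectively closed one-dimensional subshifts [AS13, DRS12], so many of their invariants are limited only by computability. Countable SFTs are more rigid. Ballier, Durand and Jeandel [BDJ08] ordered the configurations of a subshift $X$ by inclusion of their sets of patterns. They showed that for countable $X$, the resulting *subpattern poset* $SP(X)$ has no infinite ascending chain and its minimal elements are periodic. Further restrictions on its lowest levels appear in [BJ13]. Moreover, the simulation theorems fail if both subshifts are required to be countable [Tö20].

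In the positive direction, the main theorem of Salo and Törmä [ST13] gives a deterministic countable SFT whose subpattern poset contains the infinite descending chain $-\omega$. The same paper embeds all finite posets. Törmä's dissertation [Tö15] goes much further, with constructions showing that the remaining obstacles to embedding a poset are essentially computational. To our knowledge, the general results so far concern order-embeddings, which leave the rest of $SP(X)$ uncontrolled. For instance, the SFT of [ST13] has infinitely many orbits besides those of the chain. Exact realization is raised as a problem in [ST13] already for finite posets. For Cantor–Bendixson ranks, by contrast, the exact answer is known [Tö18].

In this article we solve the exact realization problem above a fixed finite poset $F$. Write $F\oplus P$ for a poset $P$ placed on top of $F$. Our main result, Theorem 6.1, states that there is a deterministic countable two-dimensional SFT $X$ with
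$$SP(X)\cong F\oplus P$$
if and only if $P$ is presented by a computable Bratteli diagram with countably many infinite paths. We can take for $P$ any computable poset without infinite ascending chains, such as $-\omega$. We can also take $P=SP(Y)$ for any countable effectively closed subshift $Y$ of any dimension. Thus a simulation theorem does hold for countable SFTs on the level of subpattern posets. Some bottom part is necessary, since the subpattern poset of a nonempty subshift has minimal elements and $-\omega$ does not.

Theorem 6.3 gives a characterization that does not mention diagrams. The disjoint union of $P$ and a countably infinite antichain can be placed on top of $F$ if and only if $P$ is hyperarithmetical and has no infinite ascending chain. The same posets are exactly the open intervals of subpattern posets of countable SFTs. We also show that the antichain cannot be omitted. A criterion for embeddability follows as a corollary; in view of [Tö15], we claim no priority for that part.

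Several ingredients come from earlier work. Finite parts of lower configurations are nested inside higher ones, as in [ST13]. We store several counters multiplicatively in one growing length. This encoding goes back to Minsky [Mi67], and Törmä [Tö15, Tö18] used it to limit the degenerate configurations of an SFT. Determinism relies on a history counter, as in Morita's reversible counter machines [Mo96].

We combine these with a geometry in which all bounded regions are triangles meeting edge to edge. A single bounded edge then forces an entire intended configuration, and only finitely many other orbits remain.

## 2. Definitions and notation

A $d$-dimensional *subshift* is the set of configurations over a finite alphabet, indexed by $\mathbb Z^d$, that avoid a given set of finite patterns. It is an *SFT* if this set can be chosen finite. It is *effectively closed*, or $\Pi^0_1$, if the set can be chosen computably enumerable. Translations are written $\sigma^a(x)_v=x_{a+v}$. A two-dimensional subshift is *deterministic* if any two of its configurations that agree on all rows of positive index are equal.

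We write $x\le y$ if every pattern of $x$ occurs in $y$. The poset induced by this preorder on a subshift $X$ is $SP(X)$. A poset has the *ascending chain condition* (ACC) if it has no infinite strictly increasing sequence.

**Lemma 2.1** ([BDJ08, Theorem 3.7]). *The subpattern poset of a countable subshift has the ACC.*

For posets $P$ and $Q$, we denote by $P\boxtimes Q$ their disjoint union with no further relations. We denote by $P\oplus Q$ their disjoint union with all of $P$ below all of $Q$. The one-element poset is $\mathbf 1$, and the countably infinite antichain is $A_\omega$. A poset is *computable* (*arithmetical*, *hyperarithmetical*) if it has a copy on a subset of $\mathbb N$ whose domain and order have that complexity. We use three classical facts.

**Lemma 2.2** (see [Sa90, Chapters I–III], and [JM69] for (a)).

(a) *Every hyperarithmetical set is computable from some $f\in\mathbb N^{\mathbb N}$ that is the only infinite path of a computable tree $T\subset\mathbb N^{<\mathbb N}$.*

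(b) *All members of a countable $\Pi^0_1$ subset of Cantor space are computable from a single hyperarithmetical set.*

(c) *The rank of a hyperarithmetical well-founded relation on $\mathbb N$ is a computable ordinal.*

A *(Bratteli) diagram* $B$ is a directed graph without multiple edges whose vertices are partitioned into finite, possibly empty, levels $V_0,V_1,\ldots$, with every edge going from some $V_t$ to $V_{t+1}$. If $u\to v$ is an edge, then $u$ is a *child* of $v$. The diagram is *computable* if the finite lists of vertices and edges of level $t$ can be computed from $t$.

A *branch* is an infinite path $\pi=(\pi_t)_{t\ge t_0}$ with $\pi_t\in V_t$, starting at any level. We call $B$ *scattered* if it has countably many branches. A vertex *leads to* $\pi$ if there is a path, possibly of length zero, from it to a vertex of $\pi$. We write $\pi\le\pi'$ if every vertex of $\pi$ leads to $\pi'$, and denote the induced poset by $P(B)$. If $\pi\not\le\pi'$, then only finitely many vertices of $\pi$ lead to $\pi'$. Posets of this kind are familiar from the ideal theory of AF algebras [Br72, ELT96].

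### 2.1. A few words on pictures

We describe SFTs by *pictures*, which are maps from $\mathbb R^2$ to a finite set of labels. Fix finitely many rational directions, including the two axes, and draw every line through a point of $\mathbb Z^2$ in one of these directions. This divides the plane into *cells*: points, open segments and open polygons. The division is locally finite and $\mathbb Z^2$-periodic.

Suppose we have finitely many model pictures, each constant on every cell. Consider the pictures that agree, in some neighborhood of each point of $\mathbb R^2$, with an integer translate of a model. Such a picture is constant on every cell, since cells are connected. Its restriction to $v+[0,1)^2$ therefore takes one of finitely many forms, which we regard as the symbol at $v\in\mathbb Z^2$.

The defining condition can be checked on $3\times3$ blocks of symbols, so these pictures form an SFT. In it, $x\le y$ means that every bounded part of $x$ appears in $y$ after an integer translation.

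## 3. Basic results and examples

In this section we relate diagrams to posets and subshifts.

**Example 3.1.** Let $P\subset\mathbb N$ be a computable poset with the ACC. Put $V_t=\{t\}\times(P\cap[0,t])$, with an edge $(t,p)\to(t+1,p')$ whenever $p\le p'$ in $P$. By the ACC, the second coordinate is eventually constant along every branch. Two branches compare as their eventual values do. Hence this diagram $B$ is computable and scattered, and $P(B)\cong P$.

**Proposition 3.2.** *For every countable $\Pi^0_1$ subshift $Y$ of any dimension $d$, there is a computable scattered diagram $B$ with $P(B)\cong SP(Y)$.*

*Proof.* Fix a computable list of all patterns whose domain is a cube centered at the origin. Let $u$ be a pattern or a configuration. Say that $w$ is *refuted* in $u$ if it occurs at positions $a$ and $b$ such that $u_{a+v}\ne u_{b+v}$ for some $v$ where both symbols are defined. The *key* of $u$ is the first pattern of the list that occurs in $u$ and is not refuted in $u$.

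A pattern of the list has a key, because it occurs in itself exactly once. Every $y\in Y$ also has a key. Indeed, the orbit closure of $y$ is compact and countable, so it has an isolated point, which must be a translate of $y$. A pattern isolating that point is not refuted in $y$.

Call $y$ *centered* if its key occurs at the origin. Translates have the same key, and the key is not refuted, so each orbit contains exactly one centered configuration.

Let $\Lambda_t=[-3^t,3^t]^d$. Let $V_t$ consist of the patterns on $\Lambda_t$ that avoid the first $t$ forbidden patterns of $Y$. For $u\in V_t$, let $a(u)$ be a position where the key of $u$ occurs: the origin if possible, and otherwise the lexicographically first one. Put an edge from $u$ to $u'\in V_{t+1}$ if
$$u'_v=u_{v+a(u)}\qquad\text{for all }v\in\Lambda_t-a(u).$$
This diagram $B$ is computable.

Let $(u_t)_{t\geq t_0}$ be a branch. Place the center of $u_t$ at $b_t$, where $b_{t_0}=0$ and $b_{t+1}=b_t+a(u_t)$. Each placed pattern is extended by the next one with a margin of at least $3^t$ on every side, so their union is a configuration $y\in Y$.

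Let $w$ be the key of $y$. For large $t$, the pattern $w$ occurs in $u_t$, and every earlier pattern of the list that occurs in $y$ is refuted in $u_t$. Thus $w$ is the key of $u_t$ for all large $t$. It then occurs at the origin of $u_{t+1}$, so $a(u_{t+1})=0$. The branch therefore eventually consists of the central patterns of the centered translate of $y$.

Conversely, if $y\in Y$ is centered, the same argument shows that the patterns $y|_{\Lambda_t}$, for large $t$, form a branch $\pi^y$. Every branch eventually coincides with one of these, so $B$ is scattered.

If $\pi^y\le\pi^z$, then all central patterns of $y$ occur in $z$, so $y\le z$. Conversely, suppose $y\le z$. Given a vertex $y|_{\Lambda_t}$ of $\pi^y$, choose $b_t$ with $y|_{\Lambda_t}=\sigma^{b_t}(z)|_{\Lambda_t}$. For $s\ge t$ define
$$u_s=\sigma^{b_s}(z)|_{\Lambda_s},\qquad b_{s+1}=b_s+a(u_s).$$
This is a branch whose union is a translate of $z$, so it eventually coincides with $\pi^z$. Hence $\pi^y\le\pi^z$. ∎

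The next two lemmas provide the necessary conditions in Section 6.

**Lemma 3.3.** *Let $\pi$ be a branch of a scattered diagram $B$.*

(a) *If $\pi\le\pi'\le\pi$, then $\pi$ and $\pi'$ eventually coincide.*

(b) *Suppose $B$ is computable. Suppose also that there are finitely many branches $\rho^1,\ldots,\rho^n\not\ge\pi$ such that every branch $\rho\not\ge\pi$ satisfies $\rho\le\rho^i$ for some $i$. Then $\pi$ is computable.*

*Proof.* We make two observations.

First, for all large $t$ and all $s\ge t$, there is exactly one path from $\pi_t$ to $\pi_s$. Otherwise $\pi$ would have infinitely many disjoint detours, giving uncountably many branches.

Second, suppose $\pi\le\pi'$ and the two do not eventually coincide. Then for every $t$ there are two paths from $\pi_t$ to some vertex of $\pi'$. To see this, choose a branch that starts at $\pi_t$ and eventually follows $\pi'$. It misses some $\pi_s$ with $s>t$, and $\pi_s$ also leads to $\pi'$.

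If in addition $\pi'\le\pi$, these two paths extend to a common vertex of $\pi$, contradicting the first observation. This proves (a).

For (b), take $t$ as in the first observation, and so large that $\pi_t$ leads to none of the $\rho^i$. Then every branch starting at $\pi_t$ is $\ge\pi$. Consider those branches starting at $\pi_t$ each of whose vertices is reached from $\pi_t$ by only one path. By the two observations, the tail of $\pi$ is the only one. It is thus the unique infinite path of a computable tree with computably bounded branching, and such a path is computable. ∎

**Lemma 3.4.** *Suppose $P(B)\cong D\oplus P$, where $D$ is finite and $B$ is computable and scattered. Then $P\cong P(B')$ for a computable scattered diagram $B'$.*

*Proof.* Choose a branch representing each element of $D$. An element that is not above a given element of $D$ belongs to $D$, so the chosen branches are computable by Lemma 3.3(b). Delete their vertices to obtain $B'$.

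By Lemma 3.3(a), no branch of $B'$ represents an element of $D$. If $\pi$ represents an element of $P$, then its sufficiently late vertices lead to no deleted branch. These vertices, and all paths starting from them, survive in $B'$. Hence all elements of $P$ and all relations between them survive. ∎

## 4. Embedding counter systems in countable SFTs

We now realize diagrams that have a finite description of a particular form. A *counter system* $\Sigma$ has $m$ counters and a finite state set $Q$ with a distinguished *seed state* $q_*$. Every state $q\ne q_*$ has a *threshold vector* $\theta(q)\in\mathbb N^m$. For such a state and $c\in\mathbb N^m$, the *type* of $(q,c)$ is $(q,\min(c,\theta(q)))$, where the minimum is taken coordinatewise. Each type has at most one *rule*, which is a list of one or two distinct pairs $(q_j,\delta_j)\in Q\times\mathbb Z^m$.

An initial vector $c_*\in\mathbb N^m$ determines a diagram $B(\Sigma,c_*)$. Its level $V_0$ consists of the *seed* $v_*=(0,q_*,c_*)$. A triple $(t+1,q,c)$ belongs to $V_{t+1}$ if the type of $(q,c)$ has a rule and all the triples $(t,q_j,c+\delta_j)$ given by that rule belong to $V_t$. These triples are its children.

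A type is *recurrent* if infinitely many vertices have that type. For a branch $\pi$, let $R(\pi)$ be the set of types $\tau$ such that infinitely many vertices of type $\tau$ lead to $\pi$.

**Proposition 4.1.** *For every counter system $\Sigma$ there are a finite poset $G$, whose chains have at most three elements, and a subset $G(R)\subset G$ for each set $R$ of types, with the following property.*

*Suppose $B=B(\Sigma,c_*)$ is scattered, and let $R$ be its set of recurrent types. Then there is a deterministic countable two-dimensional SFT $X$ such that $SP(X)$ is the union of disjoint copies of $G(R)$ and $P(B)$. The only relations between the two parts are $g<\pi$ for $g\in G(R(\pi))$.*

We first build an SFT $X_0$ that depends only on $\Sigma$.

**Construction 4.2** (Nested triangles).

*Sizes.* Let $b\ge1$ bound all thresholds, and take distinct primes $p_1,\ldots,p_m>5$. Choose pairwise coprime integers $\mu_i>1$, coprime to $10$, such that
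$$\mu_i\equiv p_i\pmod{p_i^b},\qquad \mu_i\equiv1\pmod{p_j^b}\quad(j\ne i).$$
For example, take $\mu_i=p_ip_i'$ with distinct large primes $p_i'$ supplied by Dirichlet's theorem. Write $\mu^c=\prod_i\mu_i^{c_i}$. Let $\kappa>1$ be a power of $10$ such that $\kappa\equiv1$ modulo every $p_i^b$, and $\kappa\ge100\mu^\delta$ for every vector $\delta$ in a rule. The *size* of a triple $v=(t,q,c)$ is
$$\|v\|=\kappa^t\mu^c.$$
The size determines $t$ and $c$.

Put $M_q=\prod_i p_i^{\theta_i(q)}$. We have $\|v\|\equiv p_i^{c_i}\pmod{p_i^b}$. So for a fixed state $q$, the type $\tau$ of $v$ and the residue of $\|v\|$ modulo $M_q$ determine each other. Denote this residue by $\rho(\tau)$.

*Frames.* Let $H$ be the triangle with vertices
$$N=(0,0),\qquad E=(4,-1),\qquad S=(0,-8).$$
Put $N_1=(1,-2)$ and $N_2=(2,-3)$. Given one rational ratio $r_1$, or two ratios $r_1,r_2$, in $(0,1/10]$, the *holes* are the triangles $N_j+r_jH$, with vertices $N_j,E_j,S_j$. They are disjoint and lie in the interior of $H$. The *frame* with these ratios is $H$ minus the interiors of the holes.

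Draw the segments $NN_1$, $EN_1$ and $EE_1$. If there are two holes, also draw $E_1N_2$, $EN_2$ and $EE_2$. These segments lie in the frame, and they meet each other and its boundary only at their endpoints. Extend them to an edge-to-edge triangulation of the frame without adding vertices. The vertices have distinct heights, so we have:

> $(*)$ No edge is horizontal, and at least two edges go upward from every vertex of a hole.

*Pieces.* We use three kinds of *pieces*.

- The *seed piece* $K_{q_*}$ is the single triangle $H$.
- For $q\ne q_*$, the *collar* $K_q$ is a triangulated frame with one hole, of ratio $1/10$. Its edge $EN_1$ is called its *test edge*.
- For a type $\tau$ with rule $(q_j,\delta_j)_j$, the *body* $L_\tau$ is a triangulated frame with ratios $r_j=10\mu^{\delta_j}/\kappa$.

Give every open triangle of every piece its own *color*. Edges and vertices carry the separate label black, apart from the marks introduced below.

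A *junction* consists of an outer piece, one of its holes, and an inner piece scaled to fill that hole. The allowed junctions are the following:

- $L_\tau$ in the hole of $K_q$, where $q$ is the state of $\tau$;
- $K_{q_j}$ in hole $j$ of $L_\tau$, where $(q_j,\delta_j)_j$ is the rule of $\tau$.

*Stars.* In a junction, each of the three vertices of the filled hole is surrounded by triangles. Move that vertex to the origin, extend the incident edges to rays, and extend the incident triangles to colored sectors. The resulting picture is a *star*. Every sector has angle less than $180^\circ$, and no color occurs in two sectors of the same star.

A ray coming from the test edge of $K_q$ is divided by its lattice points into open segments. We label these segments with *marks* in $\mathbb Z/M_q\mathbb Z$, increasing by one in the direction from $E$ to $N_1$. In a star at the endpoint $E$, the segment touching the origin has mark $1$. In the star at $N_1$ for the junction with $L_\tau$, it has mark $\rho(\tau)$.

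Let $X_0$ be the SFT given by Section 2.1, with the stars as models. This ends the construction.

Every point of a picture in $X_0$ is a colored point, a point of an edge, or a vertex. Vertices are lattice points, and edges are maximal open segments, rays or lines. A *face* is a connected component of the set of colored points. A color, together with the outward normal of a side, identifies an edge of a piece. Likewise, a color and the shape of a corner identify a vertex of a piece.

**Lemma 4.3.** *The SFT $X_0$ is deterministic.*

*Proof.* We claim that a picture of $X_0$ is determined near a point $z$ by its part strictly above $z$. By $(*)$, there are three cases.

If no edge goes upward from $z$, then $z$ lies in a face, whose color is visible above $z$.

If exactly one does, then $z$ lies on an edge. The edge continues in the same direction, with the same colors on its sides. Any mark on it increases by one if $z$ is a lattice point, and is unchanged otherwise.

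If at least two do, then $z$ is a vertex, and we must identify its star. The colors beside each upward edge tell us which edge of which piece it is. If one of these edges is a side of a hole, we see both pieces of the junction, and $z$ is the lower end of a known side. Otherwise $z$ is the top of a known hole in a known piece. For a body, the rule determines the inner piece. For a collar, the last mark on the test edge is $\rho(\tau)$, which determines the inner piece $L_\tau$. This proves the claim.

Now suppose two distinct pictures agree on an upper half-plane, and let $h$ be the supremum of the heights where they differ. By the claim, they agree near every point of height $h$. They therefore agree on every cell whose closure contains such a point. By periodicity and local finiteness, these cells cover a horizontal strip around height $h$. This contradicts the choice of $h$. ∎

A *copy of size $n$* of a piece in a picture is its image under a map $z\mapsto z_0+nz$ with $n>0$, such that each open triangle is mapped onto a face of the same color. A picture is *degenerate* if it has no bounded edge.

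**Lemma 4.4.** *Let $x\in X_0$.*

(a) *If $x$ is degenerate, then it is monochromatic, consists of two half-planes separated by an edge, or is a translate of a star. Such pictures form finitely many orbits.*

(b) *Otherwise $x$ contains a copy of a piece. Every copy has integer size, fills a hole of another copy, and has its own holes filled by copies, always according to the allowed junctions. If a copy of $K_q$ of size $n$ is filled by $L_\tau$, then $n\equiv\rho(\tau)\pmod{M_q}$.*

*Proof.* Consider a face, and let $\Delta$ be the triangle of a piece that has its color. Near any boundary point, the face is a single half-disc or a single convex sector. Its closure is thus closed, connected and locally convex. Such a subset of the plane is convex, by the Tietze–Nakajima theorem [Ti28].

The outward normals of its sides are among the three outward normals of $\Delta$, and a convex set has at most one side with a given outward normal. Hence the face is the plane, a half-plane, a sector, or a positively scaled translate of $\Delta$. Every vertex on its boundary is a corner, so each of its sides is a single edge.

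(a) If $x$ has a vertex, all edges at that vertex are rays. The faces between them are sectors that fill the plane, and the marks propagate along the rays. So $x$ is a translate of a star. If $x$ has an edge but no vertex, that edge is a line and the two adjacent faces are half-planes. The line contains lattice points, and changing the phase of its marks amounts to an integer translation. If $x$ has no edge, it is monochromatic. Each case gives finitely many orbits.

(b) A face with a bounded edge has two corners, so it is a triangle. Its neighbors across its three sides are then triangles too. Across an interior edge of a piece, the stars force the color that is adjacent in that piece. The two faces share an entire side, so they are images of their models under the same scaling and translation. Any two triangles of a piece are connected through interior edges. Therefore every triangular face extends to a copy of its piece. The size $n$ of that copy is an integer, because $n(4,-1)$ is a difference of lattice points.

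The star at the top of the copy comes from a junction in which this piece is the inner one. The face across its side $NE$ thus extends to a copy of the outer piece of that junction. The relevant hole shares this side and is a positively scaled translate of $H$, so our copy fills it exactly. The same argument at the top of each hole shows that every hole is filled according to a junction.

Finally, in a collar of size $n$, the test edge has displacement $n(-3,-1)$ and thus carries $n$ marks. The first is $1$ and the last is $\rho(\tau)$, which gives the congruence. ∎

*Proof of Proposition 4.1.* Let $G$ be the poset induced by the subpattern order on the degenerate pictures. It is finite by Lemma 4.4(a). Two comparable pictures of the same one of the three kinds are translates of each other, so chains have at most three elements. Let $G(R)$ consist of the degenerate pictures all of whose colors belong to bodies $L_\tau$ with $\tau\in R$, or to collars of the states of such types.

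*The intended configurations.* For each vertex $v$ of $B$ we define a picture $T_v$ on the triangle $\|v\|H$. For the seed, it is the scaled seed piece. If $v$ has state $q\ne q_*$ and type $\tau$, take $K_q$ at size $\|v\|$ and fill it with $L_\tau$ at size $\|v\|/10$. Hole $j$ of this body has size
$$\frac{r_j\|v\|}{10}=\frac{\mu^{\delta_j}\|v\|}{\kappa}=\|v_j\|,$$
where $v_j$ is the $j$th child of $v$. Fill it with $T_{v_j}$. All these sizes are integers, so all vertices of the triangulation are lattice points. Mark the test edge starting from $1$. Its last mark is then $\rho(\tau)$.

For a branch $\pi$, place each $T_{\pi_t}$ in its hole in $T_{\pi_{t+1}}$. The margins around the holes tend to infinity, so the union covers the plane. It is a picture $x_\pi\in X_0$, defined up to integer translation.

*The SFT.* Call a piece *transient* if it is the seed piece, or if it is the collar or body of only finitely many vertices of $B$. Choose an integer $\ell$ larger than the diameters of $T_{v_*}$ and of $T_v$ for all these finitely many vertices. Define $X\subset X_0$ by forbidding

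1. an $\ell\times\ell$ block filled with a single color of a transient piece, and
2. a copy of the seed piece whose size is not $\|v_*\|$.

Given the first condition, the second concerns only finitely many sizes. So $X$ is an SFT, and it is deterministic by Lemma 4.3. It contains every $x_\pi$. Every face of a degenerate picture contains arbitrarily large blocks, so the degenerate pictures of $X$ are exactly those of $G(R)$.

*There are no other configurations.* Let $x\in X$ be nondegenerate. We show by induction on $n$ that every copy of $K_q$ of size $n$, together with its contents, is a translate of $T_v$ for a vertex $v$ with state $q$.

For $q=q_*$, this is condition 2. Otherwise, by Lemma 4.4(b), the collar contains a body $L_\tau$ whose holes contain smaller copies of the $K_{q_j}$. By induction, these holes contain pictures $T_{v_j}$ with $v_j=(t_j,q_j,c^j)$. Comparing sizes gives
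$$n=\kappa^{t_j+1}\mu^{c^j-\delta_j}\qquad\text{for each }j.$$
The number $n$ is an integer, and $\kappa,\mu_1,\ldots,\mu_m$ are pairwise coprime and greater than $1$. Hence $t=t_j$ and $c=c^j-\delta_j$ do not depend on $j$, and $c\in\mathbb N^m$. The congruence $n\equiv\rho(\tau)\pmod{M_q}$ shows that $(q,c)$ has type $\tau$. Thus $v=(t+1,q,c)$ is a vertex of $B$ with children $v_j$, which completes the induction.

Passing outward from any collar of $x$ now gives a branch $\pi$ such that $x$ is a translate of $x_\pi$. In particular, $X$ is countable.

*The order.* If $\pi\le\pi'$, then every $T_{\pi_t}$ appears in $x_{\pi'}$, so $x_\pi\le x_{\pi'}$. Conversely, suppose $T_v$ appears in $x_{\pi'}$. Its outer piece is then the outer piece of some $T_u$ with $u$ leading to $\pi'$. The vertices $u$ and $v$ have the same state and size, so $u=v$. Hence $x_\pi\le x_{\pi'}$ implies $\pi\le\pi'$.

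No $x_\pi$ is below a degenerate picture, since $x_\pi$ has bounded edges. If a degenerate picture $g$ satisfies $g\le x_\pi$, then every piece whose colors occur in $g$ has arbitrarily large copies in $x_\pi$. This says precisely that $g\in G(R(\pi))$.

For the converse, let $g\in G(R(\pi))$. If $g$ involves only one piece, it is the picture seen inside a face or along an interior edge of that piece. Large copies of the piece then contain any given bounded part of $g$. Otherwise $g$ is seen along an edge or at a vertex of a junction involving a body $L_\tau$ with $\tau\in R(\pi)$. All junctions involving $L_\tau$ occur at every copy of $L_\tau$, so this junction occurs in $x_\pi$ at arbitrarily large sizes. In both cases $g\le x_\pi$. ∎

## 5. A universal counter system

We next show that one counter system can produce every computable scattered diagram, up to an added least element in its poset. To make the finite part of Proposition 4.1 independent of the diagram, we must also control which types recur.

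### 5.1. Programs on a tape

Consider a tape with positions $k\in\mathbb Z$ and five *commands*. Each command assigns one or two *sources* to every position.

| Command | Sources of position $k$ |
|---|---|
| $\mathsf{left}$ | $k+1$ |
| $\mathsf{right}$ | $k-1$ |
| $\mathsf{swap}$ | $1-k$ if $k\in\{0,1\}$, otherwise $k$ |
| $\mathsf{copy}$ | $1$ if $k=0$, otherwise $k$ |
| $\mathsf{join}$ | both $0$ and $1$ if $k=0$, otherwise $k$ |

A sequence of commands $\gamma=(\gamma_n)_{n\ge1}$ defines a diagram $B_\gamma$, whose level $n$ is the set of positions *occupied* at time $n$. At time $0$, only position $0$ is occupied. A position is occupied at time $n$ if all its sources under $\gamma_n$ are occupied at time $n-1$, and these sources are its children.

The *event* of the vertex at position $k$ and time $n\ge1$ is the pair $(\gamma_n,\bar k)$. Here $\bar k$ is $k$ truncated to $[-2,2]$ if $\gamma_n=\mathsf{swap}$, and to $[-1,1]$ otherwise. All events except $(\mathsf{copy},0)$ and $(\mathsf{join},0)$ are called *ordinary*.

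**Lemma 5.1.** *For every computable scattered diagram $B$ there is a computable sequence $\gamma$ such that $B_\gamma$ is scattered, $P(B_\gamma)\cong\mathbf1\oplus P(B)$, and the following hold.*

(a) *Every event occurs infinitely often in $B_\gamma$.*

(b) *Among the vertices leading to a least branch, exactly the ordinary events occur infinitely often.*

(c) *Among the vertices leading to any other branch, all events occur infinitely often.*

*Proof.* The first three commands permute the tape, and they generate all finitely supported permutations. By conjugating the other two commands with such permutations, we can copy or join any position to any other. Copying from an empty position erases the target.

We call the initial content of position $0$ the *spine*. It will be moved around, but it is never the target of a copy or a join. The program runs in stages $t=0,1,\ldots$. At the start of stage $t$, the occupied positions are that of the spine and one position for each vertex of level $V_{t-1}$ of $B$, where $V_{-1}=\emptyset$. The stage has four steps.

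1. For each $v\in V_t$, choose an empty position and copy the spine to it. Then join to it the position of each child of $v$.
2. Erase the positions of $V_{t-1}$.
3. Copy the spine to an empty position, join the spine to that position, and erase it again.
4. Take the spine through every ordinary event, with no net effect on the tape.

Step 4 is done as follows. For an event $(\chi,k)$ with $\chi$ a permuting command, shift the spine to the source of $k$, apply $\chi$, and undo both operations. For $\chi\in\{\mathsf{copy},\mathsf{join}\}$ and $k=\pm1$, permute the tape so that positions $0$ and $1$ are empty and the spine is at $2k$. Then apply $\chi$, which changes nothing, and undo the permutation.

From the start to the end of stage $t$ there is one path from the spine to itself, one from the spine to each $v\in V_t$, and one for each edge of $B$ from $V_{t-1}$ to $V_t$. There are no others. So a branch of $B_\gamma$ either follows the spine forever or eventually follows a branch of $B$. The spine is strictly below all the latter branches, and these compare as in $B$. This proves the claims about scatteredness and the poset.

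Steps 3 and 4 give (a). Only vertices of the spine lead to the spine, so step 4 gives (b). For any other branch, step 1 supplies both non-ordinary events at every sufficiently late stage, which gives (c). ∎

### 5.2. Generating the commands

A *counter machine* has finitely many states and instructions. Each instruction has a source state, a target state and one operation. The operation increments a counter, decrements a positive counter, tests that a counter is zero, tests that it is positive, or does nothing. The machine is *deterministic* if at most one instruction is applicable at any time. Such machines compute all partial computable functions [Mi67].

**Lemma 5.2.** *There is a deterministic counter machine $M$, with five do-nothing instructions labeled by the five commands, that has the following property. Let $\gamma$ be a computable sequence containing every command infinitely often. Then, from its initial state and suitable counter values, $M$ runs forever, executes every instruction infinitely often, and produces the sequence of labels $\gamma$.*

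*Proof.* Identify the commands with $0,\ldots,4$. Let $U$ be a deterministic counter machine that halts on input $(e,n)$ exactly when the $e$th partial computable function has a value in $\{0,\ldots,4\}$ at $n$. On halting, it leaves that value in one counter and zero in all others. Delete from $U$ the instructions that no halting run uses. Fix finitely many inputs whose halting runs together use all remaining instructions.

The machine $M$ stores numbers $e\ge1$ and $n$, initially $n=1$, and repeats the following round.

1. For each fixed input, load it by a sequence of increments, call $U$, and clear the known output by a sequence of decrements.
2. Copy $(e,n)$ to the input counters of $U$ and call $U$.
3. Count the output down to zero, and execute the labeled instruction that it selects.
4. Increment $n$.

All calls use the same copy of $U$. The return address is kept in a counter. Return addresses and outputs are decoded by finite chains of tests and decrements, with one exit for each possible value.

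Step 1 uses every instruction of $U$ in every round. Every return address occurs in every round. The usual copying loops use all their instructions, because $e,n\ge1$. If $e$ is an index for $\gamma$, then every output occurs infinitely often, so the instructions of step 3 are also used infinitely often. ∎

**Proposition 5.3.** *There are a counter system $\Sigma$ and sets of types $R_0\subset R_1$ with the following property. For every computable scattered diagram $B$ there is $c_*$ such that $B'=B(\Sigma,c_*)$ is scattered and $P(B')\cong\mathbf1\oplus P(B)$. Moreover, the set of recurrent types of $B'$ is $R_1$, a least branch has $R(\pi)=R_0$, and every other branch has $R(\pi)=R_1$.*

*Proof.* Number the instructions of $M$ by $2,\ldots,\beta$. Add a fictitious instruction $1$ whose target is the initial state. The system $\Sigma$ has a state $\langle i\rangle$ for each instruction $i$, and three states $p,p',p''$ for each state $p$ of $M$. The seed state is $\langle1\rangle$.

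Its counters are those of $M$, together with $g,h,k^+,k^-$. The last two encode a tape position $k$ as $(\max(k,0),\max(-k,0))$. The rules are given in the table. Counters that are not mentioned have the same values in the child.

| State | Condition | Children |
|---|---|---|
| $\langle i\rangle$, with $i\ge2$ unlabeled and of source $p$ | the test of $i$ holds, if it has one | state $p$, with the counter change of $i$ undone |
| $\langle i\rangle$, with $i$ labeled and of source $p$ | $k^+=0$ or $k^-=0$ | state $p$, one child for each source of $k$ under the label |
| $p'$ | $g=i\in[1,\beta]$, and $i$ has target $p$ | state $\langle i\rangle$, with $g-i$ |
| $p'$ | $g>\beta$ | state $p'$, with $g-\beta$ and $h+1$ |
| $p''$ | $h=0$ | state $p'$ |
| $p''$ | $h>0$ | state $p''$, with $g+1$ and $h-1$ |
| $p$ | $g=0$ | state $p''$ |

The threshold of $g$ in $p'$ is $\beta+1$. The thresholds of $k^\pm$ in the state labeled $\mathsf{swap}$ are $2$. Every other counter appearing in a condition has threshold $1$ in that state, and all remaining thresholds are $0$. The types of labeled states that have a rule then correspond bijectively to events. An event determines the changes of $k^\pm$ needed to reach the sources, so the table does define a counter system.

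Take $\gamma$ from Lemma 5.1. Let $c_*$ consist of the counter values given by Lemma 5.2, with $g=h=k^+=k^-=0$.

Read the table from children to parents. From $\langle i\rangle$ with $g=0$, the only move is to $p'$ with $g=i$, where $p$ is the target of $i$. In state $p'$, the counter $h$ is emptied, each unit adding $\beta$ to $g$. In state $p''$, the counter $g$ is emptied into $h$. We then arrive at $p$ with $g=0$, having replaced $h$ by $\beta h+i$. From there the only move is to execute the next instruction of $M$.

Thus all vertices of a level have the same state and the same counter values, apart from $k^\pm$. The set of positions changes only at labeled instructions, and there it changes exactly as in $B_\gamma$. Hence $B'$ is obtained from $B_\gamma$ by inserting steps in which each position has itself as its only child. It is therefore scattered, and $P(B')\cong P(B_\gamma)\cong\mathbf1\oplus P(B)$.

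After the fictitious instruction has been processed, every instruction is executed with $h\ge1$. The set of types of unlabeled states met while executing and recording instruction $i\ge2$ therefore depends only on $i$. Let $W$ be the union of these sets. Every instruction is executed infinitely often, so $W$ is exactly the set of recurrent types of unlabeled states. These types do not depend on the position, so they recur along every branch.

Let $R_0$ consist of $W$ and the ordinary events, and let $R_1$ consist of $W$ and all events. These sets do not depend on $B$. The remaining claims follow from Lemma 5.1(a)–(c). ∎

## 6. Realizing posets as subpattern posets

### 6.1. The exact realization theorem

**Theorem 6.1.** *There is a finite poset $F$, whose chains have at most four elements, such that the following are equivalent for every poset $P$.*

(a) *$F\oplus P\cong SP(X)$ for a deterministic countable two-dimensional SFT $X$.*

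(b) *$D\oplus P\cong SP(Y)$ for some finite, possibly empty, poset $D$ and some countable $\Pi^0_1$ subshift $Y$ of any dimension.*

(c) *$P\cong P(B)$ for a computable scattered diagram $B$.*

*Proof.* Take $\Sigma,R_0,R_1$ from Proposition 5.3, and apply Proposition 4.1 to $\Sigma$. Let $F$ be $G(R_1)$ together with a new maximal element $s$ that lies above exactly the elements of $G(R_0)$.

SFTs are $\Pi^0_1$, so (a) implies (b). Proposition 3.2 and Lemma 3.4 show that (b) implies (c).

Assume (c). Propositions 5.3 and 4.1 give a deterministic countable SFT $X$ whose subpattern poset consists of $G(R_1)$ and $\mathbf1\oplus P$. The least element of the second part lies above exactly $G(R_0)$, so together with $G(R_1)$ it forms a copy of $F$. Every element of $P$ lies above this element and above all of $G(R_1)$. Hence $SP(X)\cong F\oplus P$. ∎

**Corollary 6.2.** *The poset $F\oplus P$ is the subpattern poset of a deterministic countable two-dimensional SFT in each of the following cases.*

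(a) *$P$ is the subpattern poset of a countable $\Pi^0_1$ subshift of any dimension.*

(b) *$P$ is a computable poset with the ACC. In particular, $P$ may be any finite poset or the reverse of any computable ordinal.*

*Proof.* For (a), apply Theorem 6.1 with $D=\emptyset$. For (b), use Example 3.1. ∎

For $P=-\omega$, this strengthens the main theorem of [ST13]: the descending chain now contains all but finitely many elements of the subpattern poset.

### 6.2. Hyperarithmetical posets

An *open interval* of a poset is a subposet of the form $\{z\mid x<z<y\}$.

**Theorem 6.3.** *The following are equivalent for every poset $P$.*

(a) *$P$ is hyperarithmetical and has the ACC.*

(b) *$F\oplus(P\boxtimes A_\omega)\cong SP(X)$ for a deterministic countable two-dimensional SFT $X$.*

(c) *$P$ is isomorphic to an open interval of $SP(X)$ for a deterministic countable two-dimensional SFT $X$.*

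(d) *$P$ is isomorphic to an open interval of $SP(Y)$ for a countable $\Pi^0_1$ subshift $Y$ of any dimension.*

*Proof.* Corollary 6.2(a) shows that (c) and (d) are equivalent.

Next, the subpattern poset of a countable two-dimensional SFT $X$ is hyperarithmetical. By Lemma 2.2(b), one hyperarithmetical set $Z$ computes all configurations of $X$. The set of their indices relative to $Z$, and the subpattern preorder on these indices, are arithmetical in $Z$. Choosing the least index in each class gives a hyperarithmetical copy of $SP(X)$.

Together with Lemma 2.1, this shows that (c) implies (a). Under (b), it shows that $P\boxtimes A_\omega$ is hyperarithmetical and has the ACC. The same then holds for the subposet of those elements that are comparable to some other element. The poset $P$ is the disjoint union of this subposet and a finite or countable antichain, so (a) follows.

Now assume (a). We prove (b) using the unary coding of paths familiar from the study of countable $\Pi^0_1$ classes [CCSSW86]. By Corollary 6.2(b), we may assume $P\ne\emptyset$. By Lemma 2.2(a), there are a computable tree $T$ with a unique infinite path $f$, and an oracle machine that enumerates the order relation of $P$ from $f$.

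For a binary word $w=0^{a_0}1\cdots0^{a_{n-1}}10^r$, put $\hat w=(a_0,\ldots,a_{n-1})$. Let $O_w$ be the finite set of pairs that the machine enumerates in $n$ steps with oracle $\hat w$, stopping if it queries beyond $\hat w$. These sets increase as $w$ is extended. Define a computable diagram $B$ by
$$V_t=\{(w,p)\mid |w|=t,\ \hat w\in T,\ (p,p)\in O_w\}.$$
There is an edge from the vertex $(w,p)$ to the vertex $(wa,p')$ if $p=p'$, or if $a=1$ and $(p,p')\in O_{wa}$.

The first coordinates of a branch converge to a sequence $z\in\{0,1\}^{\mathbb N}$. Branches with different sequences are incomparable.

If $z$ contains infinitely many $1$s, then it is the code of $f$. The second coordinates of the branch are then nondecreasing in $P$, so they stabilize by the ACC. Every $p\in P$ occurs as an eventual value. Every relation $p\le p'$ gives an edge at all sufficiently late occurrences of $1$. These branches therefore give exactly a copy of $P$.

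Otherwise $z$ is eventually zero. There are countably many such sequences, and along $z$ the second coordinate cannot change after the last $1$. So these branches are countable in number, and two of them are comparable only if they eventually coincide. They give infinitely many classes, since every sufficiently long prefix of the code of $f$ can be continued with zeros.

Thus $B$ is scattered and $P(B)\cong P\boxtimes A_\omega$, so Theorem 6.1 gives (b). Applying this to $\mathbf1\oplus P\oplus\mathbf1$ in place of $P$ gives (c). ∎

The antichain cannot be removed, even if the finite bottom part may depend on $P$ and may be attached to it in any way.

**Proposition 6.4.** *There is a hyperarithmetical poset $P$ with the ACC such that $SP(Y)\setminus D\not\cong P$ for every countable $\Pi^0_1$ subshift $Y$ and every finite downward closed set $D\subset SP(Y)$.*

*Proof.* Let $Z\subset\mathbb N$ be hyperarithmetical but not arithmetical. Let $P$ consist of antichains $P_0,P_1,\ldots$, with all of $P_n$ above all of $P_{n+1}$. We take $|P_n|=2$ if $n\in Z$, and $|P_n|=1$ otherwise. This poset is hyperarithmetical and has the ACC. It is not arithmetical, since the second Turing jump of any copy can find the layers one after another, and hence computes $Z$.

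Suppose $SP(Y)\setminus D\cong P$, and identify $SP(Y)$ with $P(B)$ by Proposition 3.2. For $p\in P_n$, the finite set
$$D\cup(P_n\setminus\{p\})\cup P_{n+1}$$
satisfies the hypothesis of Lemma 3.3(b). So every element of $P$ is represented by a computable branch. The poset induced on the computable branches of $B$ is arithmetical, and $P$ is obtained from it by deleting finitely many elements. This is a contradiction. ∎

### 6.3. Embeddings

For mere embeddability, the only computational restriction is on an ordinal. If $P$ has the ACC, define $r(p)=\sup\{r(q)+1\mid q>p\}$, and call $\sup_p(r(p)+1)$ the *depth* of $P$.

**Corollary 6.5** (compare [Tö15]). *A poset order-embeds in the subpattern poset of a countable two-dimensional SFT if and only if it is countable, has the ACC, and its depth is a computable ordinal. For each computable ordinal $\alpha$, a single deterministic countable SFT serves for all such posets of depth at most $\alpha$.*

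*Proof.* We saw that the subpattern poset of a countable SFT is hyperarithmetical and has the ACC. Its depth is computable by Lemma 2.2(c), and passing to a subposet does not increase the depth.

For the converse, fix a computable presentation of $\alpha$. Consider posets labeled by elements of $\alpha$ so that strictly larger elements have strictly smaller labels. Let $U$ be a finite labeled poset, let $S\subset U$, and let $S\cup\{p\}$ be a labeled extension of $S$ by one new point. We can add $p$ to $U$ by declaring that $u<p$ if $u\le s<p$ for some $s\in S$, and that $p<u$ if $p<s\le u$ for some $s\in S$. This gives a labeled poset that induces the original orders on both $U$ and $S\cup\{p\}$.

Start from the empty poset and perform such extensions computably, so that every one-point extension of every finite subset is eventually treated. The union $U_\alpha$ is a computable poset, and its labels show that it has the ACC. Any countable poset with the ACC and depth at most $\alpha$, labeled by $r$, embeds in $U_\alpha$ one point at a time. Now apply Corollary 6.2(b) to $U_\alpha$. ∎

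## 7. Future work

Theorem 6.1 describes what can lie above a finite bottom part, but it does not classify the bottom parts themselves. In particular, the problem of [ST13] of determining which finite posets are subpattern posets of countable SFTs remains open. By Corollary 6.2, every finite poset becomes one when it is placed on top of $F$. It would be interesting to know whether exact realizability of a finite poset is decidable.

We have made no attempt to keep $F$ small. Three of its levels come from the faces, edges and vertices of the triangulations. The fourth comes from the spine, which connects every large triangle to a seed of known size. We do not know whether Theorem 6.1 holds for a poset $F$ whose chains have at most three elements.
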